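\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Question}{Question}
\newtheorem{Corollary}[Question]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rist}{\mathrm{rist}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\hdim}{\mathrm{hdim}}

\title{Arboreal representations at almost every base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arboreal Galois representations over number fields are expected to have large image. We prove this unconditionally, at the level of Hausdorff dimension, for every rational function with an infinite critical orbit and a density-one set of base points: the image is weakly branch and has the same positive dimension as the generic iterated Galois group. We also show that, for an arbitrary rational function of degree at least two, all the iterates are irreducible over a density-one set of base points.
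\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $f\in K(x)$ a rational function of degree $d\ge 2$. Its \textit{postcritical set} $P$ consists of the critical values of all the iterates $f^n$, and $f$ is \textit{postcritically finite} (PCF) if $P$ is finite. The iterated preimages of a point $\alpha\in\PP(K)\setminus P$ form a $d$-regular rooted tree $T$. We write $G_\alpha\le\Aut~T$ for the image of the \textit{arboreal representation} of $\Gal(\Kbar/K)$ on this tree. A transcendental base point $t$ gives instead the \textit{iterated Galois groups} $G^{\mathrm{arith}}$ over $K(t)$ and $G^{\mathrm{geom}}$ over $\Kbar(t)$. Up to conjugacy, $G_\alpha\le G^{\mathrm{arith}}$.

Let $\pi_n$ denote restriction to the first $n$ levels of $T$. By \cite[Theorem 2.4]{BarneaShalev}, the Hausdorff dimension of a closed subgroup $H\le\Aut~T$ is
$$\hdim(H)=\liminf_{n\to\infty}\frac{\log|\pi_n(H)|}{\log|\pi_n(\Aut~T)|},\qquad\text{where}\quad\log|\pi_n(\Aut~T)|=\frac{d^n-1}{d-1}\log d!.$$
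The dimension is called \textit{strong} when the sequence converges.

The main open problem on arboreal representations is the dynamical analogue of Serre's open image theorem. It goes back to Odoni \cite{Odoni} and Jones \cite{JonesSurvey}; the following form is \cite[Question 1.1]{BGJT}.

\begin{Question}\label{question}
Suppose that $\alpha\notin P$ is not fixed by a non-identity rational function commuting with an iterate of $f$. Does $G_\alpha$ have finite index in $G^{\mathrm{arith}}$?
\end{Question}

A weaker expectation is that $G_\alpha$ has positive Hausdorff dimension, outside a short list of PCF maps. It is recorded by Fariña-Asategui in \cite{Farina}, where it motivates the study of linearity of positive-dimensional groups.

The generic groups have been determined, or shown to be large, for many families; see \cite{AdamsHyde,BKN,JKMT,KNR,Pink1,Pink2}. Passing to $G_\alpha$ is the difficulty, since Hilbert's irreducibility theorem controls only finitely many levels. For PCF maps whose monodromy group is a $p$-group, finitely many levels are enough \cite{BGJT}. For maps which are not PCF, Question~\ref{question} has been answered for quadratic and cubic polynomials assuming the $abc$ conjecture and the eventual stability conjecture of Jones and Levy \cite{JonesLevy}; see \cite{BridyTucker,JonesSurvey}. Unconditional answers are known for specially constructed pairs $(f,\alpha)$, such as those in \cite{Stoll} and in the solution of Odoni's conjecture \cite{BenedettoJuul,Looper,Specter}.

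Our main result is unconditional and applies to every map which is not PCF. A property holds for \textit{almost every} $\alpha\in\PP(K)$ if it holds on a set of density one, the points being ordered by height.

\begin{Theorem}\label{thm:main}
Let $K$ be a number field and let $f\in K(x)$ be a rational function of degree $d\ge2$ which is not PCF. Then, for almost every $\alpha\in\PP(K)$, the group $G_\alpha$ is weakly branch, it has strong Hausdorff dimension, and
$$\hdim(G_\alpha)=\hdim(G^{\mathrm{arith}})=\hdim(G^{\mathrm{geom}})>0.$$
\end{Theorem}

Thus the logarithm of the index of $\pi_n(G_\alpha)$ in $\pi_n(G^{\mathrm{arith}})$ is $o(d^n)$. Being weakly branch, these Galois groups are not linear over any field \cite[Corollary 7]{Abert}, and hence over any integral domain. The following case of Theorem~\ref{thm:main} is the typical one.

\begin{Corollary}
If $G^{\mathrm{geom}}=\Aut~T$, then for almost every $\alpha\in\PP(K)$ we have $\hdim(G_\alpha)=1$, that is,
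$$\log\,[K(f^{-n}(\alpha)):K]\sim\frac{\log d!}{d-1}\,d^n.$$
\end{Corollary}

The hypothesis forces $f$ not to be PCF, as $\Aut~T$ is not topologically finitely generated. It holds, for instance, for quadratic rational functions whose critical orbits are infinite and disjoint \cite{Pink2}; see \cite{JKMT} for a criterion in every degree.

To prove Theorem~\ref{thm:main} we need to know that $G_\alpha$ is level-transitive. For polynomials and almost every $\alpha$, this follows from Eisenstein's criterion at infinity. A general rational function has no totally ramified fixed point, and we use instead a form of Hilbert's theorem which holds at all the vertices of the tree at once. Here $f$ may be PCF.

\begin{Theorem}\label{thm:hilbert}
Let $f\in K(x)$ have degree $d\ge2$ and let $k\ge1$. Let $L/K$ be a finite extension such that the splitting field of $f^k(x)-t$ over $L(t)$ is regular over $L$, and let $\Gamma$ be its Galois group. Then almost every $\alpha\in\PP(K)$ satisfies, for all $n\ge0$:
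\begin{enumerate}[\normalfont(i)]
\item $f^{-n}(\alpha)$ is a single $\Gal(\Kbar/L)$-orbit of size $d^n$;
\item $\Gal\big(L(f^{-k}(\beta))/L(\beta)\big)\cong\Gamma$ for every $\beta\in f^{-n}(\alpha)$.
\end{enumerate}
\end{Theorem}

In particular, the conjecture of Jones and Levy holds for every $f$ and almost every $\alpha$. We do not obtain finite index, we do not treat a prescribed base point, and we make no claim on the dimension of $G_\alpha$ for PCF maps.

The proof of Theorem~\ref{thm:main} has three steps. All of them use primes at which a point becomes periodic, since one such prime gives information on infinitely many levels; local conditions with this feature were used for special polynomials in \cite{BenedettoJuul,Looper,Specter}. First, we construct preperiodic points with a prescribed Frobenius class and deduce Theorem~\ref{thm:hilbert}. Next, we combine it with Faltings' theorem to show that the projections of $G_\alpha$ at deep vertices approximate the generic group. Finally, we show that these projections are nearly independent. For this we find two primes modulo which a critical orbit falls into cycles whose lengths have a large common factor. Commutators of the two inertia groups then lie in rigid vertex stabilizers.

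\subsection*{\textit{\textmd{Organization}}} Theorem~\ref{thm:hilbert} is proved in Section~\ref{sec:hilbert}. Section~\ref{sec:generic} collects the properties of the generic group that we need. Section~\ref{sec:special} contains the last two steps and the proof of Theorem~\ref{thm:main}.

\subsection*{\textit{\textmd{Notation}}} Vertices of $T$ are words in $\{1,\dotsc,d\}$, the level of $x$ is $|x|$, the subtree below $x$ is $T_x$, and $\partial T$ is the boundary. Groups act on the right. The section $g|_x$ is defined by $(xw)^g=x^gw^{g|_x}$. We write $x*g$ for the automorphism acting as $g$ on $T_x$ and trivially elsewhere. For $H\le\Aut~T$, the groups $\st_H(x)$ and $\St_H(n)$ are the vertex and level stabilizers, and $\rist_H(x)$ consists of the elements of $H$ of the form $x*g$. We put
$$H_x:=\{h|_x\mid h\in\st_H(x)\}\qquad\text{and}\qquad H[n]:=\prod_{|x|=n}x*H,$$
and we call $H_x$ the \textit{projection} of $H$ at $x$. A level-transitive group is \textit{weakly branch} if no $\rist_H(x)$ is trivial. Derived subgroups are closed. A point is \textit{wandering} if its forward orbit under $f$ is infinite.

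\section{Irreducibility at every level}\label{sec:hilbert}

In this section $f$ is arbitrary and $L$ is a finite extension of $K$. After recalling some facts on reduction modulo primes, we lift points over finite fields to preperiodic points, and we prove Theorem~\ref{thm:hilbert} by a sieve.

\subsection{Reduction modulo primes}\label{sub:reduction}

A prime $\fq$ of $L$ above $p$ is \textit{good} if $f$ has good reduction at $\fq$, $p>\max\{d,3\}$, and $\fq$ is unramified over $\QQ$. Only finitely many primes are not good. Bars denote reduction. At a good prime, all the iterates of $\bar f$ are separable.

Let $E$ be a finite extension of $L_\fq$, with $\fq$ good, and let $v$ be its normalized valuation, extended to $\overline{E}$. The \textit{contact} of $a,b\in\PP(\overline E)$ is $(a,b):=v(a_0b_1-a_1b_0)$, computed in primitive homogeneous coordinates. Good reduction gives, counting multiplicities,
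\begin{equation}\label{eq:contact}
(f^n(b),\alpha)=\sum_{\beta\in f^{-n}(\alpha)}(b,\beta).
\end{equation}
Expanding $f^n$ in local coordinates and applying Weierstrass preparation, we get:
\begin{enumerate}
\item[(E)] If $b,\alpha\in\PP(E)$ and $(f^n(b),\alpha)=1$, then the points of $f^{-n}(\alpha)$ congruent to $b$ are, in a local coordinate, the roots of an Eisenstein polynomial over $E$.
\end{enumerate}

Fix $k$ and consider the Galois cover of $\PP$ given by the splitting field of $f^k(x)-t$ over $L(t)$, with group $\Gamma$. If $u\in\PP(\Kbar)$ is not a branch point, then
$$\Gamma_u:=\Gal\big(L(f^{-k}(u))/L(u)\big)$$
is a subgroup of $\Gamma$, well defined up to conjugacy. Outside a finite set of primes depending on $k$, the cover has good tame reduction and the following standard facts hold, where $\FF$ is the residue field of $E$ and $u\in\PP(E)$.
\begin{enumerate}
\item[(F)] If $\bar u$ is not a branch point, then $\Gamma_u$ meets the Frobenius class of $\bar u\in\PP(\FF)$. As $\bar u$ varies, these classes are equidistributed in a coset of the geometric monodromy group, with an error $O_k(|\FF|^{1/2})$ in the counts. This is the Chebotarev theorem for function fields \cite[Section 6.4]{FriedJarden}.
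\item[(I)] If $u$ has contact $\nu>0$ with a branch point $b\in\PP(L)$, then the inertia group of $E$ acts on $f^{-k}(u)$ as the group of $\nu$th powers in an inertia group of the cover above $b$. This follows from Abhyankar's lemma; see \cite{Beckmann}.
\end{enumerate}

Lastly, $\PP(K)$ is equidistributed in every finite product of the sets $\PP(\mathcal O_K/\mathfrak p^2)$; see \cite{Peyre,Schanuel}. We therefore treat the residues of $\alpha$ modulo the ideals $\mathfrak p^2$ as independent uniform random variables. An event of probability one which is a union of events depending on finitely many primes holds for almost every $\alpha$. The set $P$ is a finite union of forward orbits, so it has density zero, and we always assume that $\alpha\notin P$.

\subsection{Preperiodic points with prescribed Frobenius}

The residue field of a periodic point is hard to control when its multiplier is congruent to $1$. The next lemma avoids the problem by multiplying the period by $p$; compare \cite{Lubin}.

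\begin{lemma}\label{lem:lift}
Let $\fq$ be good and let $E/L_\fq$ be a finite unramified extension with residue field $\FF$. Let $\bar w\in\PP(\FF)$ be a periodic point of $\bar f$ with non-zero multiplier. Then $\bar w$ lifts to a periodic point of $f$ defined over a totally ramified extension of $E$.
\end{lemma}

\begin{proof}
Choose $l$ such that $\bar f^l$ fixes $\bar w$ with multiplier $1$. In a coordinate centered at a lift of $\bar w$, the map $f^l$ is a power series
$$\varphi(X)=\varepsilon+\lambda X+\kappa X^2+\dotsb\in\mathcal O_E[[X]],\qquad\varepsilon\equiv0,\quad\lambda\equiv1\pmod p.$$
Put $\Delta(X,Y):=(\varphi(X)-\varphi(Y))/(X-Y)$. Then $\varphi^p(X)-X=\Phi(X)(\varphi(X)-X)$, where
$$\Phi(X):=\sum_{i=0}^{p-1}\prod_{j=0}^{i-1}\Delta\big(\varphi^j(X),\varphi^{j+1}(X)\big).$$
Modulo $p^2$ we have $\varphi^j(0)\equiv j\varepsilon$, so $\Delta(\varphi^j(0),\varphi^{j+1}(0))\equiv\lambda+(2j+1)\kappa\varepsilon$. As $p\ge5$,
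$$\Phi(0)\equiv\sum_{i=0}^{p-1}\big(1+i(\lambda-1)+i^2\kappa\varepsilon\big)\equiv p\pmod{p^2}.$$
Also $\Phi\not\equiv0\pmod p$, since $\bar f^{lp}$ is not the identity. As $p$ is a uniformizer of $E$, the Weierstrass polynomial of $\Phi$ is Eisenstein. Any of its roots is the required point.
\end{proof}

\begin{proposition}\label{prop:preperiodic}
Let $k$, $L$ and $\Gamma$ be as in Theorem~\ref{thm:hilbert} and let $C$ be a conjugacy class of $\Gamma$. Then there is a preperiodic point $z\in\PP(\Kbar)$, not a critical value of $f^k$, such that $\Gamma_z$ meets $C$.
\end{proposition}

\begin{proof}
Fix a good prime $\fq$ for which (F) holds. Every point over the algebraic closure of the residue field satisfies an equation $\bar f^{i+l}(x)=\bar f^i(x)$ with $l\ge1$. It lifts to a solution of $f^{i+l}(x)=f^i(x)$, because this equation has non-zero reduction. For each of the finitely many critical points $\bar c$ of $\bar f$ we choose such a preperiodic lift $z_{\bar c}$. Let $E_1/L_\fq$ be a finite extension over which all of them are defined.

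Let $\FF$ be a large finite field containing the residue field of $E_1$, and let $E/L_\fq$ be the unramified extension with residue field $\FF$. By (F) and regularity, some $\bar z\in\PP(\FF)$ is not a branch point and has Frobenius class $C$. By (F) again, it is enough to lift $\bar z$ to a preperiodic point over an extension with residue field $\FF$.

Suppose that the orbit of $\bar z$ contains a critical point, and let $\bar c=\bar f^i(\bar z)$ be the first one. Then $\bar f^i$ is étale at $\bar z$, so Hensel's lemma gives a lift $z\in\PP(EE_1)$ with $f^i(z)=z_{\bar c}$. The residue field of $EE_1$ is $\FF$.

Otherwise, some $\bar w=\bar f^i(\bar z)$ is periodic with non-zero multiplier. Let $w$ be the lift given by Lemma~\ref{lem:lift}. Now Hensel's lemma gives a lift $z\in\PP(E(w))$ with $f^i(z)=w$, and the residue field of $E(w)$ is $\FF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
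Fix a conjugacy class $C$ of $\Gamma$ and let $z$ be given by Proposition~\ref{prop:preperiodic}. By the Chebotarev theorem, there is a set of rational primes $p$ with $\sum1/p=\infty$, and for each of them an embedding $L(z)\subset\QQ_p$, such that the induced prime is good, (F) holds, and $\bar z\in\PP(\FF_p)$ is a non-branch point with Frobenius class $C$.

Let $u$ be a point in the forward orbit of $z$. The event $(u,\alpha)=1$ at $p$ has probability $(p-1)/(p^2+p)$, so almost every $\alpha$ satisfies it for some $p$ in our set. The orbit of $z$ is finite and $\Gamma$ has finitely many classes. Hence almost every $\alpha$ has such a prime for every $C$ and every $u$.

Take such an $\alpha$, a class $C$ and $n\ge0$, and use the prime attached to $u=f^n(z)$. By (E), some $\beta\in f^{-n}(\alpha)$ is congruent to $z$ and is defined over a totally ramified extension of $\QQ_p$. By (F), the group $\Gamma_\beta$ meets $C$.

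We now argue by induction on $n$, statement (i) being trivial for $n=0$. If (i) holds for $n$, then the groups $\Gamma_\beta$ with $\beta\in f^{-n}(\alpha)$ are all conjugate, so each of them meets every conjugacy class of $\Gamma$. By Jordan's lemma they equal $\Gamma$, which is (ii) for $n$. Since $\Gamma$ is transitive on $f^{-1}(t)$, statement (i) follows for $n+1$.
\end{proof}

\section{The generic group}\label{sec:generic}

From now on $f$ is not PCF, and $L/K$ is a finite extension over which all the critical points of $f$ are rational. We use a wandering critical orbit to define a branching subgroup of the generic group, and we show that it is large. We then bound the proportion of elements with a fixed point.

\subsection{A branching subgroup}

Let $\Omega$ be the field generated over $L$ by the iterated preimages of $t$, and let $L_\infty:=\Omega\cap\Kbar$. We write
$$A:=\Gal(\Omega/L(t))\qquad\text{and}\qquad G:=\Gal(\Omega/L_\infty(t)).$$
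Then $A$ is open in $G^{\mathrm{arith}}$ and $G=G^{\mathrm{geom}}$. A good prime is unramified in $L_\infty$, because the iterates of $\bar f$ are separable \cite[Section 2]{BGJT}. By Hermite's theorem, $L_\infty/L$ has finitely many subextensions of each degree.

Let $t_1,\dotsc,t_d$ be the preimages of $t$ and choose $\Kbar$-automorphisms $\phi_i$ of $\overline{K(t)}$ with $\phi_i(t)=t_i$. We identify the vertex $i_1\dotsb i_n$ with $\phi_{i_1}\circ\dotsb\circ\phi_{i_n}(t)$. With this labelling, every section of $g\in A$ lies in $A$ and has the same image as $g$ in $A/G$. Moreover $G$ is level-transitive, and $A_x=A$ and $G_x=G$ for all $x$. In particular, the projection $N_x$ of a normal subgroup $N$ of $G$ is normal and depends only on $|x|$. We write $\triv(x)$ for the kernel of the projection $\st_G(x)\to G$.

When discussing ramification, we regard $G$ as the Galois group of $\Kbar\Omega/\Kbar(t)$. Its inertia groups above $v\in\PP(\Kbar)$ are non-trivial exactly when $v\in P$.

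The set $P$ is a finite union of forward orbits, so only finitely many of its points have two preimages in $P$. Let $P^+$ be the set of wandering $b\in P$ such that no $f^s(b)$ with $s\ge1$ is a critical value of $f$ or has two preimages in $P$. Then $f(P^+)\subseteq P^+$, and both sets are infinite and have finite complement in $P$. Let $R$ be the closed subgroup of $G$ generated by the inertia groups above $P^+$. It is non-trivial, and it is normal in $A$ because $P\subset\PP(L)$.

Let $b\in P^+$. An inertia group above $f(b)$ fixes the first level, and its projections there are inertia groups above the $d$ preimages of $f(b)$. Only one of these is non-trivial; compare \cite{JKMT,Pink2}. Therefore:
\begin{equation}\label{eq:inertia}
\begin{gathered}
\text{the inertia groups above $f(b)$ are the groups $i*I$,}\\
\text{where $|i|=1$ and $I$ is an inertia group above $b$.}
\end{gathered}
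\end{equation}
So $R[1]$ is generated by the inertia groups above $f(P^+)$, and $R\ge R[1]\ge R[2]\ge\dotsb$.

The next lemma bounds an index by counting the cycles of one element, in the spirit of \cite{AbertVirag}.

\begin{lemma}\label{lem:dimension}
The sequence $d^{-n}\log|\pi_n(A)|$ has a limit $\delta>0$. If $1\ne D\trianglelefteq A$ is closed and $D[1]\le D$, then $D'$ has the same properties, and $d^{-n}\log|\pi_n(D[j])|\to\delta$ for every $j\ge0$.
\end{lemma}

\begin{proof}
The limit exists because $\log|\pi_{n+1}(A)|\le d\log|\pi_n(A)|+\log d!$. Choose $s$ with $\pi_s(D)\ne1$. Then $|\pi_{n+s}(D[n])|\ge2^{d^n}$, and the case $D=R$ shows that $\delta>0$. If $D$ moves $x$, then $D$ does not centralize $x*D\le D$, so $D'\ne1$. Clearly $D'[1]\le D'$. For the last claim we may assume $j=0$, as $|\pi_n(D[j])|=|\pi_{n-j}(D)|^{d^j}$.

Let $c_n(h)$ be the number of cycles of $h$ on level $n$. Given $h\in D$, choose a vertex $x$ in each cycle on level $n$. Multiplying $h$ by an element of $x*D$, we can arrange that the first return map of $h$ to $T_x$ is non-trivial on level $s$. This does not change $\pi_n(h)$, and it gives $c_{n+s}(h)\le(d^s-1)c_n(h)$. Doing this for $n=0,s,2s,\dotsc$ and passing to the limit, we obtain $h\in D$ with $c_n(h)=o(d^n)$.

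An automorphism commuting with $h$ is determined on level $i+1$ by its action on level $i$ and on the children of one vertex in each cycle of $h$ on level $i$. Since the conjugacy class of $h$ lies in $D$,
$$|\pi_n(A):\pi_n(D)|\le|C_{\pi_n(A)}(\pi_n(h))|\le\prod_{i<n}(d!)^{c_i(h)}=\exp(o(d^n)).\qedhere$$
\end{proof}

\begin{proposition}\label{prop:structure}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item There is $k_0\ge1$ such that every closed $H\le G$ with $H\,\St_G(k_0)=G$ satisfies $H\,R[1]=G$.
\item The group $R$ has finitely many orbits on $\partial T$. There are $n_0$ and an open subgroup $N$ of $G$ such that $R_z=N$ whenever $|z|\ge n_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first bound the index of $R[1]\,\triv(z)$ in $G$ for $n:=|z|$ large. Let $E/\Kbar(t)$ be a subextension of its fixed field, of finite degree $e$. It is unramified outside the finite set $P_0:=P\setminus f(P^+)$. The field $E(z)$ is fixed by $\triv(z)$ and by $z*R$, so $E(z)/\Kbar(z)$ is also unramified outside $P_0$.

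Let $\rho_v(E)$ be the number of places of $E$ above $v$, divided by the degree of $E$ over $\Kbar(t)$. Then
$$\rho_v(E)\ge\rho_v(E(z))\ge d^{-n}\,|f^{-n}(v)\setminus P_0|.$$
Fix $b\in f(P^+)$. There is $\eta>0$ with $1-d^{-n}|f^{-n}(b)|\ge\eta$ for all large $n$. The Riemann--Hurwitz formula, applied first to $E$ and then to $f^n$, gives
$$2-\frac2e\le\sum_{v\in P_0}\big(1-\rho_v(E)\big)\le\sum_{v\in P_0}\Big(1-\frac{|f^{-n}(v)|}{d^n}\Big)+\frac{|P_0|}{d^n}\le2-\eta+\frac{|P_0|}{d^n}.$$
Hence $|G:R[1]\,\triv(z)|\le4/\eta$ for all large $n$.

(i) Fix such an $n$. The $d^n$ groups $\triv(z)\cap\St_G(n)$ are normal in $\St_G(n)$ and intersect trivially, so their iterated commutator is trivial. Their images in $Q:=G/R[1]$ are open, so the intersection $O$ of these images is an open normal nilpotent subgroup of $Q$. The group $Q$ is finitely generated, since it is unramified outside $P_0$, and its order involves only primes at most $d$. Thus the Frattini subgroup of $O$ is open, and so is that of $Q$, which contains it. Choose $k_0$ such that $\St_G(k_0)$ maps into the latter.

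(ii) We have $|G:R\,\triv(z)|=|G:R\,\st_G(z)|\cdot|G:R_z|$, and the first factor is the number of $R$-orbits on level $|z|$. So both factors are bounded. As $R_i\ge R$ for $|i|=1$, the groups $R_z$ increase with $|z|$, and therefore they stabilize.
\end{proof}

Part (i) will be used as in the Frattini argument of \cite{BGJT}.

\subsection{Fixed points}

We shall need to know that certain cycles modulo $p$ have length $o(p)$. The map $f$ may well permute $\PP(\FF_p)$, so we have to restrict the Frobenius elements to an open subgroup. We use the martingale method of Jones \cite{JonesMartingale}; see \cite{FarinaRadi} for recent developments. Let $\mu$ be the Haar probability measure of $G$.

\begin{proposition}\label{prop:fixed}
There is an open normal subgroup $B$ of $A$ such that:
\begin{enumerate}[\normalfont(i)]
\item if $g\in A$ fixes a vertex $x$, then $g\in B$ if and only if $g|_x\in B$;
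\item $\varepsilon_n:=\sup_{\sigma\in A}\mu\{g\in G\mid\sigma g\in B\text{ and $\sigma g$ fixes a vertex on level }n\}$ tends to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N$ and $n_0$ be as in Proposition~\ref{prop:structure}. Then $R\le N\trianglelefteq A$, and $N_i=N$ for $|i|=1$. From
$$|G:N|\ge|G:N\,\triv(i)|=|G:N\,\st_G(i)|\cdot|G:N|$$
we see that $N$ is transitive on the first level. Taking sections at the vertex $1$ therefore induces a surjective endomorphism $\theta$ of $A/N$. It is bijective on the finite group $G/N$ and induces the identity on $A/G$. Some power $\theta^a$ is also the identity on $G/N$, and then $\theta^{ab}(g)=g\,(g^{-1}\theta^a(g))^b$ with $g^{-1}\theta^a(g)\in G/N$. So $\theta$ is an automorphism of finite order. If $g$ fixes a vertex $i$ on the first level, conjugating by an element of $N$ shows that $g|_iN$ is conjugate to $\theta(gN)$.

Let $r$ be the number of $R$-orbits on $\partial T$. Then $R[n]$ has $rd^n$ orbits, all of them open. Choose $j$ such that every $R[1]$-orbit is a union of sets $\partial T_x$ with $|x|=j$. Define $B$ by
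$$B/N:=\bigcap_{s\ge0}\theta^s\big(N\,\St_A(j)/N\big).$$
This is an open normal subgroup and it satisfies (i).

The measures in (ii) are continuous in $\sigma$ and decrease with $n$. By Dini's theorem, it suffices to fix $\sigma$ and to show that a uniform random $g\in\sigma G$ has probability $0$ of lying in $B$ and fixing a point of $\partial T$. Let $X_n(g)$ be the number of $g$-invariant $R[n]$-orbits on $\partial T$. By Burnside's lemma for cosets, the average of $X_{n+1}$ over $gR[n]$ is $X_n(g)$. So $(X_n)$ is a non-negative integer-valued martingale, and it is almost surely eventually constant.

Let $g\in B$ with $X_n(g)\ge1$. Then $g$ fixes a vertex $x$ on level $n$, and $g|_x$ preserves an $R$-orbit; the same $x$ works throughout $gR[n]$. Multiplying $g$ by an element of $x*R$, we make it fix a vertex $xz$ with $|z|=n_0$. Its section at $xz$ lies in $B\le\St_A(j)R_z$. After a second multiplication by an element of $x*R$, this section lies in $\St_A(j)$.

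Now multiply by $xz*\rho$, with $\rho\in R$. This leaves $X_{n+n_0}$ unchanged. The contribution of $\partial T_{xz}$ to $X_{n+n_0+1}$ is $dr$ for $\rho=1$, and its average over $\rho$ is $r$. Hence $X_{n+n_0+1}\ne X_{n+n_0}$ for some element of $g\,(x*R)$. These two variables depend only on the first $n+n_0+j$ levels, so they differ on a proportion at least $\eta:=|\pi_{n_0+j}(R)|^{-1}$ of that coset. Consequently
$$\eta\cdot\mathrm{Prob}(g\in B,\ X_n\ge1)\le\mathrm{Prob}(X_{n+n_0+1}\ne X_{n+n_0})\longrightarrow0.$$
An element fixing a point of $\partial T$ has $X_n\ge1$ for all $n$, so we are done.
\end{proof}

\section{Projections and rigid stabilizers}\label{sec:special}

Let $\alpha\in\PP(K)\setminus P$. A place of $\Omega$ above $t=\alpha$ identifies $T$ with the preimage tree of $\alpha$, and its decomposition group with an open subgroup of $G_\alpha$. We work with the intersection of this decomposition group with $G$, namely
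$$H:=\Gal\Big(L_\infty\big(\textstyle\bigcup_nf^{-n}(\alpha)\big)/L_\infty\Big).$$
If the vertex $x$ corresponds to $\beta$, then $H_x$ is the analogous group for $\beta$ over $L_\infty(\beta)$. The inertia groups at good primes act on $T$ as subgroups of $H$, since these primes are unramified in $L_\infty$. We study first the projections of $H$ and then its rigid stabilizers.

\subsection{Deep projections}

Finding ramified primes through the theorems of Siegel and Faltings is a well-known technique; see \cite{BridyTucker,JonesSurvey}. We do not need the primes to be primitive divisors, which is why we can avoid the $abc$ conjecture.

\begin{lemma}\label{lem:faltings}
Let $b\in\PP(L)$ be wandering, $e$ a prime number and $S$ a finite set of primes of $L$. For all large $n$, there is a prime $\fq\notin S$ at which $(f^n(b),\alpha)$ is not divisible by $e$.
\end{lemma}

\begin{proof}
The set $f^{-3}(\alpha)$ has $d^3\ge8$ points. Choose distinct $\beta_0,\dotsc,\beta_7$ in it, put $L':=L(f^{-3}(\alpha))$, and let $\psi\in L'(X)$ have divisor $\beta_1+\dotsb+\beta_7-7\beta_0$. Enlarge $S$ so that, at every prime of $L'$ not above $S$, the map $f$ has good reduction, $L'/L$ is unramified, the points of $f^{-3}(\alpha)$ have distinct reductions, and $\psi(y)$ has valuation $\sum_{i\ge1}(y,\beta_i)-7(y,\beta_0)$ for all $y$.

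Suppose that the conclusion fails for $n$, and put $y:=f^{n-3}(b)$. Outside $S$, at most one term on the right of \eqref{eq:contact} for $(f^3(y),\alpha)$ is non-zero. So all the valuations of $\psi(y)$ outside $S$ are divisible by $e$, and $\psi(y)$ lies in a fixed finite set of classes modulo $e$th powers. Thus $y$ lifts to an $L'$-point on one of finitely many curves $aW^e=\psi(X)$, all of genus at least $2$. By Faltings' theorem \cite{Faltings}, and as $b$ is wandering, this happens for finitely many $n$.
\end{proof}

\begin{proposition}\label{prop:deep}
For almost every $\alpha$, the group $H$ is level-transitive, and for every $m$ we have $H_x\St_G(m)=G$ whenever $|x|$ is large enough.
\end{proposition}

\begin{proof}
Let $k_0$ be as in Proposition~\ref{prop:structure}. Let $L'$ be the compositum of the subextensions of $L_\infty/L$ of degree at most $|\pi_{k_0}(A)|$. It is a number field, and it contains the constant field of the splitting field of $f^{k_0}(x)-t$. Take $\alpha$ as in Theorem~\ref{thm:hilbert} for $L'$ and $k_0$.

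Suppose that $H$ is transitive on level $n$, and let $x$ be a vertex on that level, corresponding to $\beta$. Then $L(\beta)$ and $L_\infty$ are linearly disjoint over $L$, so
$$L(f^{-k_0}(\beta))\cap L_\infty(\beta)\subseteq L'(\beta).$$
Hence $f^{-k_0}(\beta)$ has the same Galois group over $L_\infty(\beta)$ as over $L'(\beta)$. Therefore $H_x\St_G(k_0)=G$, and $H$ is transitive on level $n+1$. By induction, $H$ is level-transitive and the claim holds for $m=k_0$ and all $x$.

Assume the claim for some $m\ge k_0$. Let $b\in P^+$ be one of the finitely many critical values of $f^m$ in $P^+$, and let $e\le d$ be a prime. For large $n$, Lemma~\ref{lem:faltings} gives a good prime $\fq$, for which (I) holds with $k=m+1$, such that $e\nmid(f^n(f(b)),\alpha)$. Group the terms of \eqref{eq:contact} into orbits of the inertia group at $\fq$. The orbit of $\beta$ contributes the contact of $\beta$ with $f(b)$, normalized for the field $L_\fq(\beta)$. For some $\beta\in f^{-n}(\alpha)$, this contact is not divisible by $e$.

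By (I) and \eqref{eq:inertia}, the corresponding group $H_x\St_G(m+1)$ contains $i*J$, where $|i|=1$ and $J$ is the Sylow $e$-subgroup of an inertia group above $b$. By level-transitivity, the same is true for every $x$ on level $n$. The group $H_x$ is transitive on the first level, and $H_{xi}\St_G(m)=G$ for large $n$. So $H_x\St_G(m+1)$ contains $i*J^g$ for all $i$ and all $g\in G$.

As $b$, $e$ and $g$ vary, the groups $J^g$ generate $R$ modulo $\St_G(m)$. Thus $H_x\St_G(m+1)\ge R[1]$ for large $|x|$. Proposition~\ref{prop:structure}(i) now gives $H_x\St_G(m+1)=G$.
\end{proof}

\subsection{Cycles of a wandering critical point}

Fix a wandering critical point $c$. Given an embedding $L\subset\QQ_p$ inducing a good prime, the orbit of $\bar c$ in $\PP(\FF_p)$ ends in a cycle. We write $l_p$ for its length.

\begin{lemma}\label{lem:cycles}
There is a set $\mathcal P$ of rational primes, each with such an embedding, satisfying:
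\begin{enumerate}[\normalfont(i)]
\item $\sum_{p\in\mathcal P,\,p\le Y}1/p\gg\log\log Y$ as $Y\to\infty$;
\item $l_p=o(p)$ for $p\in\mathcal P$;
\item each $l_p$ is divisible by a prime power larger than $8d^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\subset\Omega$ be the fixed field of the group $B$ in Proposition~\ref{prop:fixed}, and let $Z\to\PP$ be the corresponding cover. Part (i) of that proposition gives $E\subseteq\phi_1(E)$. So $\phi_1^{-1}$ embeds $E$ into itself, fixing the constants and sending $t$ to $f(t)$. In other words, $f$ lifts to a self-map of $Z$. Let $L_1/L$ be a finite extension over which $c$ lifts to a point of $Z$. Then so does every $f^s(c)$.

Fix $n$ with $\St_A(n)\le B$, and let $L_1\subset\QQ_p$ with $p$ large. Consider a point on the cycle of $\bar c$ which is not a critical value of $\bar f^n$. Its Frobenius class lies in $\pi_n(B)$, because the point lifts to an $\FF_p$-point of $Z$. The class fixes a vertex on level $n$, because the point is periodic. By (F), we get $l_p\le\varepsilon_np+O_n(\sqrt p)$. So (ii) holds for all the embeddings which extend to $L_1$.

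For (iii) we use the argument of \cite{BGHKST}. Let $\Lambda:=\mathrm{lcm}(1,\dotsc,8d^2)$, let $W$ be the set of fixed points of $f^\Lambda$, and put $W':=f^{-1}(W)\setminus W$. Enlarge $L_1$ so that all these points are rational, and choose a good prime $\mathfrak r$ of $L_1$ at which they have distinct reductions. No point of $W'$ is periodic modulo $\mathfrak r$. Hence, for some $M$, no point of $f^{-M}(W')$ reduces into the residue field of $\mathfrak r$, and a Frobenius element at $\mathfrak r$ has no fixed point on $f^{-M}(W')$. By the Chebotarev theorem, for a positive density of primes $\fq$ of $L_1$, no point of $f^{-M}(W')$ reduces into the residue field of $\fq$.

If, for such a good $\fq$, the cycle of $\bar c$ has length dividing $\Lambda$, then it lies in the reduction of $W$. So some $f^s(c)$ with $s<M$ is congruent to a point of $W\cup W'$. As $c$ is wandering, this happens for finitely many $\fq$. Discard these primes and those of degree greater than one, and keep one of the remaining primes above each $p$.
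\end{proof}

Let $p\in\mathcal P$. Write the cycle of $\bar c$ as $(u_i)_{i\in\mathbb Z/l_p}$, with $\bar f(u_i)=u_{i+1}$. Call $u_i$ \textit{special} if it is a critical value of $\bar f$, or if it has a preimage other than $u_{i-1}$ in the postcritical set of $\bar f$. A special point is the first point of the cycle on the orbit of some critical value. So there are at most $2d-2$ of them.

The orbit of $c$ in $\PP(\mathbb Z/p^2)$ also ends in a cycle. For each $i$, choose a point $\tilde u_i$ of that cycle lying above $u_i$. We say that $\alpha$ has \textit{type} $i$ at $p$ if it is congruent to $\tilde u_i$ modulo $p$ but not modulo $p^2$. The types are mutually exclusive, and each has probability at least $1/(2p)$. If $\alpha$ has type $i$, its \textit{special levels} at $p$ are the integers $n\ge0$ such that $u_{i-n}$ is special.

\begin{lemma}\label{lem:pair}
For almost every $\alpha$, there are two primes in $\mathcal P$ at each of which $\alpha$ has a type, and whose sets of special levels are disjoint.
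\end{lemma}

\begin{proof}
For each $p\in\mathcal P$ choose a prime power $\lambda>8d^2$ dividing $l_p$. This partitions $\mathcal P$ into sets $\mathcal P_\lambda$. Let $p_\lambda$ be the least prime in $\mathcal P_\lambda$, and let $s_\lambda\in[0,\infty]$ be the sum of $1/p$ over its other primes. Distribute the primes of $\mathcal P_\lambda$, in increasing order, alternately into two halves. On each half the sum of $1/p$ is at least $s_\lambda/2$.

The point $\alpha$ has a type at $p\in\mathcal P_\lambda$ with probability at least $\lambda/(2p)$. So it has one at some prime of the first half with probability at least $1-e^{-\lambda s_\lambda/4}$. Condition on the least such prime and on the type there, and let $p$ lie in the second half. At most $(2d-2)^2<\lambda/2$ classes of types modulo $\lambda$ make the two sets of special levels meet modulo $\lambda$. So at least $l_p/2$ types at $p$ make them disjoint. Altogether, $\mathcal P_\lambda$ contains a suitable pair with probability at least $(1-e^{-\lambda s_\lambda/8})^2$.

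These events are independent for distinct $\lambda$. Hence a suitable pair exists with probability one, unless all the $s_\lambda$ are finite and $\sum_\lambda(\lambda s_\lambda)^2<\infty$. In that case $\sum_\lambda s_\lambda<\infty$, by the Cauchy--Schwarz inequality. Also $\lambda/p_\lambda\to0$, by Lemma~\ref{lem:cycles}(ii). The reciprocals of the prime powers up to $Y$ add up to $\log\log Y+O(1)$, so
$$\sum_{p\in\mathcal P,\,p\le Y}\frac1p\le O(1)+\sum_{\lambda\le Y+1}\frac1{p_\lambda}=o(\log\log Y).$$
This contradicts Lemma~\ref{lem:cycles}(i).
\end{proof}

\subsection{Commutators of inertia elements}

Let $x$ be a vertex and let $s<|x|$. The \textit{side of $x$ at level $s$} is the union of the subtrees $T_y$, where $y$ runs over those children of the level-$s$ ancestor of $x$ which are not on the path to $x$. An automorphism fixing $x$ preserves every side of $x$.

\begin{lemma}\label{lem:local}
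Suppose that $\alpha$ has a type at $p\in\mathcal P$. Then there is $j$ with the following property. For every $n$, there are a vertex $x$ on level $n$ and an element $g\in\st_H(x)$ such that $\pi_j(g|_x)\ne1$, and $g$ is trivial on the side of $x$ at every level $s<n$ which is not special.
\end{lemma}

\begin{proof}
Let $i$ be the type. Embed $\Kbar$ in $\overline{\QQ}_p$, extending the given embedding of $L$, and let $I\le H$ be the image of the inertia group. It preserves the reduction of each vertex.

We have $(f^a(c),\alpha)=1$ for all $a$ in an infinite arithmetic progression. So there is $j$ such that, for each $n$, some such $a$ satisfies $n<a\le n+j$ with $\bar f^{a-n}(\bar c)$ periodic. By (E), the group $I$ is transitive on the vertices of level $a$ which reduce to $\bar c$. Let $z$ be one of them. Since $c$ is critical, a sibling of $z$ also reduces to $\bar c$. Take $g\in I$ sending $z$ to this sibling, and let $x$ be the ancestor of $z$ on level $n$. Then $g$ fixes $x$ and $\pi_j(g|_x)\ne1$.

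The ancestor of $x$ on level $s<n$ reduces to $u_{i-s}$. If this point is not special, then the children of that ancestor have distinct reductions, so $g$ fixes them. Moreover, the children off the path to $x$ reduce to points outside the postcritical set of $\bar f$. Below them, siblings always have distinct reductions. So $g$ is trivial on the whole side.
\end{proof}

We can now put the three steps together. We use the double commutator lemma: a normal subgroup of $G$ which moves a vertex $z$ contains $\rist_G(z)'$; see \cite{Grigorchuk}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha$ satisfy Proposition~\ref{prop:deep} and Lemma~\ref{lem:pair}. Choose $j$ for which Lemma~\ref{lem:local} holds at both primes of the pair.

Let $x$ be any vertex. Since $H$ is level-transitive, the two primes provide, after conjugation, elements $g_1,g_2\in\st_H(x)$ whose sections $\gamma_1,\gamma_2$ at $x$ are non-trivial on level $j$. The two sets of special levels are disjoint, so on every side of $x$ one of $g_1$ and $g_2$ is trivial. This remains true if we conjugate each of them by an element of $\st_H(x)$. The commutator of two such conjugates is therefore trivial outside $T_x$. Writing $C_1$ and $C_2$ for the normal closures of $\gamma_1$ and $\gamma_2$ in $H_x$, we obtain
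$$x*[C_1,C_2]\le H.$$

Fix $m$ and suppose that $|x|$ is so large that $H_x\St_G(m)=G$. Then $C_1\St_G(m)$ and $C_2\St_G(m)$ are normal in $G$, and each of them moves every vertex on level $j$. By the double commutator lemma, both contain $R'[j]$. Hence
$$\pi_m([C_1,C_2])\ge\pi_m(R''[j]).$$
By Lemma~\ref{lem:dimension}, the group on the right is non-trivial for large $m$. So $\rist_H(x)\ne1$ for all deep $x$, and thus for all $x$. This shows that $H$, and with it $G_\alpha$, is weakly branch.

Rigid stabilizers on the same level generate their direct product. So, for each $m$ and all large $n$,
$$\log|\pi_{n+m}(H)|\ge d^n\log|\pi_m(R''[j])|.$$
Divide by $d^{n+m}$, let $n\to\infty$, and then let $m\to\infty$. By Lemma~\ref{lem:dimension},
$$\liminf_{n\to\infty}d^{-n}\log|\pi_n(H)|\ge\delta.$$
On the other hand, $H$ is contained in $G_\alpha$ and in $G^{\mathrm{geom}}$, both of which lie in $G^{\mathrm{arith}}$. Since $A$ has finite index in $G^{\mathrm{arith}}$, we have $d^{-n}\log|\pi_n(G^{\mathrm{arith}})|\to\delta$. Therefore $G_\alpha$, $G^{\mathrm{geom}}$ and $G^{\mathrm{arith}}$ all have strong Hausdorff dimension $(d-1)\delta/\log d!>0$.
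\end{proof}

\end{document}
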